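\documentclass[a4paper]{amsart}

\title{Convex-transitive Banach spaces containing neither $\ell_1$ nor $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{code}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Iso}{Iso}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\newtheorem{defin}[fact]{Definition}
\newtheorem{question}[fact]{Question}
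\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Convex-transitive Asplund spaces are known to be superreflexive. We prove that the absence of $\ell_1$ has no such effect, and that convex transitivity does not force a copy of $\ell_2$ either: for $1<p<\infty$, every nonzero Banach space $X$ is $1$-complemented in a convex-transitive space of the same density which contains $\ell_r$, for $1\leq r<p$, only if $X$ does. These spaces are even uniformly convex-transitive. We also show that the uniform property is strictly stronger, which answers a question of Rambla-Barreno and Talponen.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Mazur's rotation problem asks whether a separable Banach space must be a Hilbert space if its linear isometries act transitively on its unit sphere. Since the work of Pe\l czy\'nski and Rolewicz \cite{PR}, much of the research around it has dealt with two weaker kinds of symmetry. A space is \emph{almost transitive} if the orbit of each unit vector is dense in the sphere, and \emph{convex-transitive} if the convex hull of each such orbit is dense in the ball. The second condition says exactly that the norm is, up to a factor, the only equivalent norm preserved by its isometries \cite{Cow}. The surveys \cite{BR02,CFR} describe the subject. One of its main concerns is to find out what these symmetries imply about the isomorphic structure of a space.

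Lusky \cite{Lus} proved that every separable space is $1$-complemented in a separable almost transitive one (see \cite[Theorem 2.14]{BR02} for the general case). So a symmetric space can contain anything, and the real issue is what it can omit. Two lines of work suggest that it can omit very little. The first concerns the implications
$$\text{superreflexive}\ \Rightarrow\ \text{reflexive}\ \Rightarrow\ \text{Asplund}\ \Rightarrow\ \text{no copy of }\ell_1.$$
By results of Finet \cite{Fin}, Cabello S\'anchez \cite{Cab}, and Becerra Guerrero and Rodr\'iguez-Palacios \cite{BR99}, the first three conditions are equivalent for convex-transitive spaces; further criteria of this kind appear in \cite{Tal}. The second concerns Hilbertian subspaces. Dilworth and Randrianantoanina \cite{DR} showed that no infinite-dimensional subspace of a quotient of $\ell_p$ ($1<p<\infty$, $p\neq2$) has an equivalent convex-transitive norm, and that an infinite-dimensional subspace of $L_p$ ($2<p<\infty$) with such a norm contains $\ell_2$. Recently, Wu \cite[Theorem 6.5]{Wu} proved that an asymptotically Hilbertian space with such a norm is isomorphic to a Hilbert space.

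These results leave two questions open. Is every convex-transitive space without $\ell_1$ superreflexive? Does every infinite-dimensional convex-transitive space contain $\ell_2$? We have not seen them listed as formal problems, but all the examples that we know from the literature are consistent with a positive answer to both.

We answer both in the negative, with a single space: there is a separable, non-reflexive, convex-transitive space containing neither $\ell_1$ nor $\ell_2$. In fact we obtain an embedding theorem of Lusky's type with control on the subspaces. Given a nonzero Banach space $X$ and $1<p<\infty$, we construct a convex-transitive space $Z$ of the same density, in which $X$ is $1$-complemented, and which contains $\ell_r$ ($1\leq r<p$) only if $X$ does (Theorem~\ref{main}). The space $Z$ is \emph{uniformly} convex-transitive in the sense of Rambla-Barreno and Talponen \cite{RT}. They left open whether this property differs from convex transitivity, and in the last section we show by a short independent argument that it does.

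The proof uses only basic Banach space theory and the tree of a free product of groups. Several of its ingredients have well-known ancestors. Homogeneity is obtained by attaching new copies of the space again and again, as in \cite{Lus}. We exclude $\ell_1$ by taking $\ell_q$-combinations of functionals that run along disjoint parts of a tree, which is the idea of the James tree space \cite{Jam,LS}, and our selection of subsequences is modelled on the analysis of tree spaces in \cite{Hag,AI}. The norming set is closed under an operation with a small weight, as in Tsirelson's space \cite{Tsi}. Finally, the late part of a functional encodes its early part, a device due to Maurey and Rosenthal \cite{MR} and combined with James's norm by Gowers \cite{Gow}. The difficulty here is that all this has to be invariant under a group that moves the root of the tree.

The corresponding questions for almost transitive spaces are not settled in this paper.

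\noindent\hrulefill

\section{Background and preliminary lemmas}

\subsection{Convex transitivity} The scalar field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$. We write $B_Z$, $S_Z$ and $\Iso(Z)$ for the closed unit ball, the unit sphere and the group of surjective linear isometries of a normed space $Z$. Thus a Banach space $Z$ is convex-transitive if $\overline{\co}(\Iso(Z)x)=B_Z$ for every $x\in S_Z$. Following \cite{RT}, it is \emph{uniformly convex-transitive} if for each $\epsilon>0$ there is $N$ such that, for all $x\in S_Z$ and $y\in B_Z$, some convex combination of $N$ points of $\Iso(Z)x$ lies within $\epsilon$ of $y$. Almost transitive spaces have this property.

The rigidity theorem mentioned above reads as follows; see \cite[Theorem 6.8 and Corollary 6.9]{BR02}. We use it only in Section~\ref{examples}.

\begin{fact}\label{rigidity} A convex-transitive Banach space that is Asplund, or has the Radon--Nikod\'ym property, is almost transitive, uniformly convex and uniformly smooth.\end{fact}

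\subsection{Copies of $\ell_r$} Let $1\leq r<\infty$. A normed space is \emph{$\ell_r$-free} if its completion has no subspace isomorphic to $\ell_r$. Every operator from $\ell_r$ to an $\ell_r$-free Banach space is strictly singular, and sums of strictly singular operators are strictly singular \cite[\textsection 2.a and \textsection 2.c]{LT}. Hence finite direct sums of $\ell_r$-free spaces are $\ell_r$-free. We record the usual gliding hump argument.

\begin{lem}\label{hump} Let $V$ be a normed space that is not $\ell_r$-free. Suppose that to each finite sequence $z_1,\dots,z_{j-1}$ in $V$ (possibly empty) we assign a bounded projection $Q_j$ on $V$ with $\ell_r$-free range. Then there is a sequence $(z_j)$ in $V$, equivalent to the unit basis of $\ell_r$, with $Q_jz_j=0$ for all $j$.\end{lem}
\begin{proof} Fix a copy of the unit basis of $\ell_r$ in the completion of $V$. The extension of $Q_j$ to the completion is not bounded below on the span of any tail of this basis. So at step $j$ we can take a normalized block $u_j$, after the previous ones, with $\|Q_ju_j\|$ as small as we wish. Choose $u_j'\in V$ close to $u_j$ and put $z_j=u_j'-Q_ju_j'$. Then $\|z_j-u_j\|$ is as small as we wish, and the principle of small perturbations applies.\end{proof}

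\subsection{Trees of spaces} An edge $e$ of an oriented tree has a source $s(e)$ and a target $t(e)$. Removing $e$ leaves two components, its \emph{source half} and its \emph{target half}. We denote by $[v,w]$ the geodesic from a vertex $v$ to a vertex $w$, and by $d(v,w)$ its length. We write $v\leq w$ if $[v,w]$ crosses each of its edges from source to target. This is a partial order, and $v\leq u\leq w$ holds if and only if $v\leq w$ and $u\in[v,w]$. We let $E_w$ be the set of edges $e$ with $w\leq s(e)$.

\begin{defin} A \emph{tree of spaces of ratio $\rho\in(0,1)$} is a vector space $W$ with the following data: a decomposition $W=\bigoplus_v v$ as an algebraic direct sum of nonzero normed spaces, called the \emph{vertices} of $W$; an oriented tree on the set of vertices; and, for each edge $e$, a nonzero functional $f_e$ on $s(e)$ with $\|f_e\|\leq1$ and a vector $y_e\in t(e)$ with $\|y_e\|\leq\rho$.\end{defin}

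Fix such a $W$. The \emph{support} of $z\in W$ is the finite set of vertices $v$ at which its component $z_v$ is nonzero. Each edge carries the operator $T_e\colon s(e)\to t(e)$, $T_ex=f_e(x)y_e$. For a vertex $w$ we define a projection $P_w\colon W\to w$ as follows: on a vertex $v\leq w$ it is the composition of the operators $T_e$ along $[v,w]$ (the identity if $v=w$), and on the other vertices it is zero. Then
\begin{equation}\label{markov}
\|P_w|_v\|\leq\rho^{d(v,w)},\qquad P_w|_v=P_wP_u|_v\ \text{ for }u\in[v,w].
\end{equation}
If $v$ is minimal in the support of $z$ then $P_vz=z_v$, so these projections separate the points of $W$. We also set
$$\Delta_e=P_{t(e)}-T_eP_{s(e)}.$$

\begin{lem}\label{delta} The map $\Delta_e$ is zero on the source half of $e$ and equals $P_{t(e)}$ on the target half. Given vertices $v$ and $w$, there is at most one $e\in E_w$ with $\Delta_e|_v\neq0$.\end{lem}
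\begin{proof} The first assertion follows from \eqref{markov} and the fact that $P_{s(e)}$ vanishes on the target half. If $e\in E_w$ and $\Delta_e|_v\neq0$, then $v$ lies in the target half of $e$ and $v\leq t(e)$. So $e$ is the last edge that $[w,v]$ crosses from source to target.\end{proof}

\subsection{Directed functionals} Consider a functional on $W$ given by a finite sum $h=\sum_u a_uP_u$, where $a_u$ is a linear functional on $u$. If $u$ is maximal among the vertices with $a_u\neq0$, then $h|_u=a_u\neq0$. It follows that $h$ determines its coefficients, and we put $\supp h=\{u:a_u\neq0\}$.

\begin{defin} A functional $h$ is \emph{directed from $w$} if it is such a finite sum and $w\leq u$ for all $u\in\supp h$. In that case, an \emph{exit of $h$ from $w$} is an edge $e$ with $s(e)=w$ and $t(e)\leq u$ for some $u\in\supp h$.\end{defin}

\begin{lem}\label{directed} Let $h$ be directed from $w$.
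\begin{enumerate}
\item Let $v<w$, and let $e$ be the first edge of $[v,w]$. Then $h$ is directed from $t(e)$ and from $v$, it has no exit from $v$ other than $e$, and $h|_v=hP_w|_v=h(P_wy_e)f_e$.
\item If $v\not\leq w$ and $h|_v\neq0$, then the first edge of $[w,v]$ is an exit of $h$ from $w$.
\item We have $h=hP_w+\sum_{e\in E_w}h\Delta_e$, with finitely many nonzero terms.
\end{enumerate}
\end{lem}
\begin{proof} (1) For every $u\in\supp h$, the geodesic $[v,u]$ starts with $e$ and passes through $w$. Now use \eqref{markov}.

(2) There is $u\in\supp h$ with $v\leq u$. As $v\not\leq w$, we have $w\notin[v,u]$. Hence $[w,v]$ and $[w,u]$ have the same first edge.

(3) It suffices to treat $h=aP_u$ with $u\geq w$. For $e\in E_w$, the map $P_u\Delta_e$ equals $P_uP_{t(e)}-P_uP_{s(e)}$ if $e$ lies on $[w,u]$, and is zero otherwise. So the sum telescopes.\end{proof}

\subsection{An auxiliary norm} Let $1<p<\infty$. For $z\in W$ we put
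$$\tn{z}=\sup_w\Big(\|P_wz\|+\Big(\sum_{e\in E_w}\|\Delta_ez\|^p\Big)^{1/p}\Big).$$
This is a norm, since Lemma~\ref{delta} gives $\tn{z}\leq2\sum_v\|z_v\|$.

\begin{prop}\label{one tree} Let $1\leq r<p$. If every vertex of $W$ is $\ell_r$-free, then so is $(W,\tn{\cdot})$.\end{prop}
\begin{proof} Given a finite nonempty subtree $F$, let $W_F$ be the sum of its vertices. The map $z\mapsto(P_uz)_{u\in F}$ is unitriangular on $W_F$, with bounded entries. Hence the norms $\max_{u\in F}\|P_uz\|$, $\sum_v\|z_v\|$ and $\tn{z}$ are equivalent on $W_F$, and $W_F$ is $\ell_r$-free. Define a projection $Q_F\colon W\to W_F$ by letting it agree on each vertex $v$ with $P_{v'}$, where $v'$ is the vertex of $F$ nearest to $v$. By \eqref{markov}, $P_uQ_F=P_u$ for $u\in F$, so $Q_F$ is bounded.

Suppose $W$ is not $\ell_r$-free. By Lemma~\ref{hump} there are finite nonempty subtrees $F_0\subset F_1\subset\cdots$ and a sequence $(z_j)_{j\geq1}$, equivalent to the unit basis of $\ell_r$, such that $\tn{z_j}\leq1$, $z_j\in W_{F_j}$ and $P_uz_j=0$ for $u\in F_{j-1}$. We estimate the norm of $z=z_1+\dots+z_N$.

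Fix a vertex $o\in F_0$ and any vertex $w$. Let $o=u_0,\dots,u_m=w$ be the vertices of $[o,w]$, and let $i_j$ be the largest $i$ with $u_i\in F_j$. Then $P_{u_i}z_j=0$ for $i\leq i_{j-1}$, while for $i\geq i_j$ we have, by \eqref{markov},
$$P_{u_i}z_j=P_{u_i}P_{u_{i_j}}z_j,\qquad\|P_{u_i}z_j\|\leq\rho^{i-i_j}.$$
In particular, all the vectors $P_{u_i}z_j$ vanish unless $j$ belongs to $J=\{j\leq N:i_j>i_{j-1}\}$. The numbers $i_j$, $j\in J$, are distinct, so $\|P_wz\|\leq(1-\rho)^{-1}$.

Next, write the family $(\Delta_ez_j)_{e\in E_w}$ as $\xi_j+\zeta_j$, where $\xi_j$ is its part on the edges of $F_j$. It vanishes on the edges of $F_{j-1}$, so the $\xi_j$ have disjoint supports and $\|\sum_{j\leq N}\xi_j\|_p\leq N^{1/p}$. Let $e\in E_w$ be an edge outside $F_j$. If $e$ is not on $[o,w]$, then its source half contains $w$, hence $o$, hence $F_j$, and so $\Delta_ez_j=0$. If $e$ joins $u_i$ and $u_{i+1}$, then $i\geq i_j$ and $\|\Delta_ez_j\|\leq2\rho^{i-i_j}$, with $\Delta_ez_j=0$ if $j\notin J$. Grouping the terms according to the value of $i-i_j$, we get $\|\sum_{j\leq N}\zeta_j\|_p\leq2(1-\rho)^{-1}N^{1/p}$.

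Altogether $\tn{z}\leq4(1-\rho)^{-1}N^{1/p}$ for every $N$. This is impossible, as $r<p$.\end{proof}

\noindent\hrulefill

\section{$\overline{\co}(Gx)=B_Z$}\label{construction}

In this section and the next we fix a nonzero Banach space $X$ of density $\mathfrak{d}$, and $1<p<\infty$ with conjugate exponent $q$. We set $\kappa=1/4$ and $\rho_l=1-2^{-l}$.

We will define normed spaces $V_0\subset V_1\subset\cdots$ of density $\mathfrak{d}$, groups $G_0\subset G_1\subset\cdots$ of cardinality at most $\mathfrak{d}$, compatible linear actions of $G_l$ on $V_l$, and $G_l$-invariant sets $K_l$ of functionals on $V_l$. Each $K_l$ will be closed under multiplication by scalars of modulus at most $1$, and the norm of $V_l$ will be
\begin{equation}\label{norm}
\|z\|=\sup\{|h(z)|:h\in K_l\}.
\end{equation}
We start with $V_0=X$, $G_0=\{1\}$ and $K_0=B_{X^*}$. Let $l\geq1$, and assume that the previous levels have been defined.

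Choose a set $\Phi_l\subset K_{l-1}\setminus\{0\}$ with $\|x\|=\sup_{f\in\Phi_l}|f(x)|$ for all $x\in V_{l-1}$, and a dense subset $D_l$ of $\rho_lB_{V_{l-1}}$, both of cardinality at most $\mathfrak{d}$. Put $\Lambda_l=\Phi_l\times D_l\times\NN$. Let $G_l$ be the free product of $G_{l-1}$ and the free group on generators $\tau_\lambda$, $\lambda\in\Lambda_l$. As a vector space, $V_l$ is the induced module
$$V_l=\KK[G_l]\otimes_{\KK[G_{l-1}]}V_{l-1}=\bigoplus_{\gamma G_{l-1}\in G_l/G_{l-1}}\gamma V_{l-1}.$$
Each summand inherits a norm from $V_{l-1}$. For $\gamma\in G_l$ and $\lambda=(f,y,i)\in\Lambda_l$ we draw an edge $e=(\gamma,\lambda)$ from $\gamma V_{l-1}$ to $\gamma\tau_\lambda V_{l-1}$, and set
$$f_e(\gamma x)=f(x)\quad(x\in V_{l-1}),\qquad y_e=\gamma\tau_\lambda y.$$
The resulting graph is a tree: it is the Bass--Serre tree of the graph of groups with one vertex group $G_{l-1}$ and one loop, with trivial group, for each $\lambda$ \cite[I.5]{Ser}. Thus $V_l$ is a tree of spaces of ratio $\rho_l$, and $G_l$ preserves all of its structure.

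The definition of $K_l$ involves all the previous trees. A \emph{cell of level $n\leq l$} is a subspace of the form $\gamma V_n$ with $\gamma\in G_l$. Since $V_l=\bigoplus_{\gamma\in G_l}\gamma X$, the cells correspond to the cosets $\gamma G_n$, with the same inclusions. By transport of structure, every cell of level $n\geq1$ is a tree of spaces, whose vertices are its subcells of level $n-1$, and every cell $W$ of level $n<l$ carries a copy $K(W)$ of $K_n$. By invariance, none of this depends on the choice of $\gamma$. Note that $f_e\in K(s(e))$ for every edge $e$.

If $Y\subset W$ are cells, there is a unique chain
\begin{equation}\label{chain}
Y=Y_0\subset Y_1\subset\dots\subset Y_m=W
\end{equation}
in which each term is a vertex of the next. Composing the projections $P_{Y_{i-1}}\colon Y_i\to Y_{i-1}$ we get a projection $P_Y\colon W\to Y$. These maps are compatible as $W$ grows, so we omit $W$ from the notation.

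A functional may restrict to zero on a subcell. The following notion keeps track of the direction that the restriction would have had. We write $[h]$ for the line spanned by a nonzero functional $h$.

\begin{defin}\label{code} Let $Y\subset W$ be cells and let $h$ be a nonzero functional on $W$. The \emph{$Y$-code} $\cd_Y(h)$, when it exists, is a line of functionals on $Y$. If $Y=W$, it is $[h]$. Otherwise let $v$ be the vertex of $W$ containing $Y$, and proceed by recursion:
\begin{enumerate}
\item if $h$ is directed from $t(e)$ for an edge $e$ with source $v$, then $\cd_Y(h)=\cd_Y(f_e)$;
\item if $h$ is directed from $v$ and $h|_v\neq0$, then $\cd_Y(h)=\cd_Y(h|_v)$.
\end{enumerate}
The code does not exist if neither rule applies, or if the right-hand side does not exist. The $Y$-code of an edge $e$ with $Y\subset s(e)$ is $\cd_Y(e)=\cd_Y(f_e)$.\end{defin}

The code depends only on $[h]$, so we may also speak of the code of a line. By Lemma~\ref{directed}(1), the edge in the first rule is unique, and the two rules agree when both apply. Two further properties are immediate from the definition. If $Y\neq W$ and $\cd_Y(h)$ exists, then $h$ is directed from the vertex containing $Y$. If $Y\subset Y'\subset W$, then
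\begin{equation}\label{transitive}
\cd_Y(h)=\cd_Y(\cd_{Y'}(h)),
\end{equation}
where one side exists exactly when the other does.

\begin{defin} Let $Y\subset W$ be cells, with chain \eqref{chain}. A functional $h$ on $W$ is \emph{$Y$-admissible} if, for $1\leq i\leq m$, the restriction $h|_{Y_i}$ is directed from $Y_{i-1}$ and each of its exits from $Y_{i-1}$ has a $Y$-code. We then denote by $\Ex_Y(h)$ the set of all these exits. A finite family $(h_i)$ is \emph{$Y$-disjoint} if its members are $Y$-admissible and the sets $\Ex_Y(h_i)$ are pairwise disjoint.\end{defin}

\begin{rem}\label{monotone} Let $Y\subset Y'\subset W'\subset W$ be cells. By \eqref{transitive}, a $Y$-disjoint family on $W$ restricts to a $Y'$-disjoint family on $W'$.\end{rem}

We now let $K_l$ be the smallest set of functionals on $V_l$ with the following three properties. Here $\alpha$ stands for a finite family of nonzero scalars with $\|\alpha\|_q\leq1$.
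\begin{enumerate}
\item[(K1)] If $w$ is a vertex and $a\in K(w)$, then $aP_w\in K_l$.
\item[(K2)] If $w$ is a vertex, $E\subset E_w$ is finite and $a_e\in K(t(e))$ for $e\in E$, then $\kappa\sum_{e\in E}\alpha_ea_e\Delta_e\in K_l$.
\item[(K3)] If $Y$ is a cell contained in a vertex $w$, and $(h_i)$ is a $Y$-disjoint family in $K_l$, then
$$\kappa\sum_i\alpha_i(h_i-h_iP_Y)\in K_l.$$
\end{enumerate}
An expression of $h\in K_l$ in one of these forms is a \emph{presentation} of $h$, and $w$ is its \emph{base}. The set $K_l$ is $G_l$-invariant and closed under multiplication by scalars of modulus at most $1$.

\begin{lem}\label{restriction} Let $h\in K_l$ have a presentation with base $w$. Then $h$ is directed from $w$, and $h|_v\in K(v)$ for every vertex $v$. If $v\not\leq w$, then $h|_v\in\kappa K(v)$.\end{lem}
\begin{proof} The first assertion is clear in the three cases. For the rest we use induction on the construction of $K_l$. Thus, in case (K3), we may assume that $h_i|_v\in K(v)$ for all $i$ and $v$.

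Let $v=w$. In case (K1) we have $h|_w=a$, and in case (K2) we have $h|_w=0$ by Lemma~\ref{delta}. In case (K3), either $Y=w$ and $h|_w=0$, or $h|_w$ is obtained from the $Y$-disjoint family $(h_i|_w)$ by the rule (K3) of the previous level. So $h|_w\in K(w)$.

If $v<w$, then Lemma~\ref{directed}(1) gives $h|_v=cf_e$ for an edge $e$ with source $v$, where $|c|\leq\|h|_w\|\leq1$. So $h|_v\in K(v)$.

Finally, let $v\not\leq w$. In case (K1) we have $h|_v=0$, which completes that case. In case (K2), by Lemma~\ref{delta}, $h|_v$ is zero or equals $\kappa\alpha_ea_eP_{t(e)}|_v$ for a single $e$, and this lies in $\kappa K(v)$ by case (K1). In case (K3) we have $P_Y|_v=0$. By Lemma~\ref{directed}(2) and disjointness, $h_i|_v\neq0$ for at most one $i$. So $h|_v$ is zero or equals $\kappa\alpha_ih_i|_v\in\kappa K(v)$.\end{proof}

It follows that \eqref{norm} is finite on $V_l$. By (K1) it is a norm, it extends the norm of every vertex, and the projections $P_w$ are contractive for it. This completes the inductive step.

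\begin{lem}\label{equivalent} The norm of $V_l$ is equivalent to the auxiliary norm $\tn{\cdot}$ of this tree of spaces.\end{lem}
\begin{proof} Rules (K1) and (K2) give $\tn{z}\leq(1+\kappa^{-1})\|z\|$. For the converse, write $\rho=\rho_l$, $C=2(1-\rho)^{-1}$ and
$$\beta_v(h)=\Big(\sum_{u>v}\|h|_u\|^q\Big)^{1/q}.$$
We claim that $\beta_v(h)\leq C$ whenever $h\in K_l$ is directed from $v$. By Lemma~\ref{directed}(3) and H\"older's inequality, this implies $|h(z)|\leq C\tn{z}$, as required.

We argue by induction on the construction of $K_l$. Let $h\neq0$ have a presentation with base $w$. The last paragraph of the previous proof describes $h|_u$ for $u>w$. It shows that $\beta_w(h)$ is zero in case (K1), at most $\kappa$ in case (K2), and at most $\kappa(\sum_i|\alpha_i|^q\beta_w(h_i)^q)^{1/q}$ in case (K3). So $\beta_w(h)\leq\kappa C$ in every case.

Suppose that $h$ is also directed from $v$. For $u'\in\supp h$, the median $u_0$ of $v,w,u'$ satisfies $v\leq u_0$ and $w\leq u_0\leq u'$. It is the greatest vertex of $[v,w]$, so it does not depend on $u'$, and $h$ is directed from $u_0$. Let $u>v$ be such that $h|_u\neq0$. Then $u\leq u'$ for some $u'\in\supp h$, and both $u$ and $u_0$ lie on $[v,u']$. If $u>u_0$, then $u>w$. Otherwise $u\in[v,u_0]$, and $\|h|_u\|\leq\rho^{d(u,u_0)}$ by Lemma~\ref{directed}(1) and \eqref{markov}. Hence $\beta_v(h)\leq\kappa C+(1-\rho)^{-1}\leq C$.\end{proof}

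Let $V=\bigcup_lV_l$ and let $Z$ be its completion. The group $G=\bigcup_lG_l$ acts on $Z$ by linear isometries, and each $P_n=P_{V_n}$ is a contractive projection of $V$ onto $V_n$. In particular, $X$ is $1$-complemented in $Z$.

\begin{prop}\label{uniform} For all $x\in S_Z$, $y\in B_Z$ and $N\geq1$,
$$\inf\Big\{\Big\|\frac1N\sum_{i=1}^N\gamma_ix-y\Big\|:\gamma_1,\dots,\gamma_N\in G\Big\}\leq\frac2N.$$
Moreover, $Z$ contains $c_0$ isometrically.\end{prop}
\begin{proof} By density we may assume that $x,y\in V_{l-1}$, with $l$ as large as we please. Take $f\in\Phi_l$ with $|f(x)|$ close to $1$. Since $\rho_l$ is close to $1$, there is $y'\in D_l$ with $f(x)y'$ close to $y$. Put $\lambda_i=(f,y',i)$ and $\gamma_i=\tau_{\lambda_i}^{-1}$. The edges $e_i=(\gamma_i,\lambda_i)$ go from $v_i=\gamma_iV_{l-1}$ to the same vertex $V_{l-1}$, so their source halves are pairwise disjoint. Let
$$d_i=\gamma_ix-f(x)y'=\gamma_ix-T_{e_i}\gamma_ix.$$
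Then $1\leq\|d_i\|\leq2$, because $P_{v_i}d_i=\gamma_ix$. By \eqref{markov}, $P_ud_i=0$ for every $u$ in the target half of $e_i$.

Every $h\in K_l$ is directed from some vertex $w$. If $h(d_i)\neq0$, then some $u\geq w$ lies in the source half of $e_i$, and therefore so does $w$. This happens for at most one $i$. Consequently $\|\sum_ic_id_i\|=\max_i|c_i|\|d_i\|$ for every finitely supported sequence of scalars $(c_i)$. Thus the $d_i$ span an isometric copy of $c_0$, and $\|\frac1N\sum_{i=1}^N\gamma_ix-f(x)y'\|\leq2/N$.\end{proof}

\noindent\hrulefill

\section{$\ell_r\not\hookrightarrow X\ \Rightarrow\ \ell_r\not\hookrightarrow Z$}\label{subspaces}

Proposition~\ref{one tree} and Lemma~\ref{equivalent} take care of each $V_l$, with constants that depend on $l$. It remains to study sequences that move up through the levels. For this we need to know what a norming functional looks like from the standard chain $V_0\subset V_1\subset\cdots$.

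We will use freely that, for $n\leq l$, restriction maps $K_l$ into $K_n$ (Lemma~\ref{restriction}), and that every $h\in K_n$ extends to $hP_n\in K_l$ (rule (K1)).

\begin{lem}\label{trichotomy} Let $n<k$ and $h\in K_k$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $h|_{V_n}\in\kappa K_n$.
\item[(b)] $h|_{V_n}\neq0$, $h$ is directed from $V_{k-1}$, and every exit of $h$ from $V_{k-1}$ has $V_n$-code $[h|_{V_n}]$.
\item[(c)] There are a $V_n$-disjoint family $(h_i)$ in $K_k$ and scalars $\alpha_i$, with $\|\alpha\|_q\leq1$, such that $h=\kappa\sum_i\alpha_ih_i$ on $V_k\cap\ker P_n$. Moreover, $h$ is $V_n$-admissible and $\Ex_{V_n}(h_i)\subset\Ex_{V_n}(h)$ for every $i$.
\end{enumerate}
\end{lem}
\begin{proof} Assume that (a) fails, and write $h^m=h|_{V_m}$. For $n\leq m\leq k$ we have $h^m\notin\kappa K_m$, and in particular $h^m\neq0$. By Lemma~\ref{restriction}, for $n<m\leq k$, the base $w$ of any presentation of $h^m$ satisfies $V_{m-1}\leq w$. Hence $h^m$ is directed from $V_{m-1}$, and the second rule of Definition~\ref{code} gives $\cd_{V_n}(h^m)=[h^n]$. The first rule then yields:
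\begin{enumerate}
\item[($*$)] if $n<m\leq k$ and $h^m$ is directed from $t(e')$, where $s(e')=V_{m-1}$, then $\cd_{V_n}(e')=[h^n]$.
\end{enumerate}

Fix a presentation of $h$, with base $w$. If $V_{k-1}<w$, then (b) holds by Lemma~\ref{directed}(1) and ($*$). So let $w=V_{k-1}$. In case (K1) there are no exits, and (b) holds. Case (K2) is excluded, as it gives $h^{k-1}=0$. We are left with
$$h=\kappa\sum_i\alpha_i(h_i-h_iP_Y),$$
where $Y\subset V_{k-1}$ and $(h_i)$ is $Y$-disjoint.

Suppose that $Y\subset V_n$. Then $(h_i)$ is $V_n$-disjoint and $P_Y=P_YP_n$. For $n<m\leq k$, the functionals $h^m$ and $\kappa\sum_i\alpha_ih_i|_{V_m}$ differ only in their coefficients at the vertex $V_{m-1}$. Away from this vertex the sets $\supp(h_i|_{V_m})$ are pairwise disjoint, so there is no cancellation, and the exits of $h^m$ are exactly those of the functionals $h_i|_{V_m}$. Thus (c) holds.

Otherwise, let $m$ be least with $Y\subset V_m$, so that $n<m<k$. Since $h^m\neq0$, we have $Y\neq V_m$. The displayed formula therefore restricts to a presentation of $h^m$, whose base is the vertex $w'$ of $V_m$ containing $Y$. By the choice of $m$ we have $w'\neq V_{m-1}$, hence $V_{m-1}<w'$. Let $e'$ be the first edge of $[V_{m-1},w']$. By ($*$), $\cd_{V_n}(e')=[h^n]$.

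Now let $e$ be an exit of $h$ from $V_{k-1}$. It is an exit of some $h_i$, so it has a $Y$-code. By \eqref{transitive}, the line $L=\cd_{V_m}(e)$ exists and has a $Y$-code. Its elements are therefore directed from $w'$, and so from $t(e')$. We conclude that
$$\cd_{V_n}(e)=\cd_{V_n}(L)=\cd_{V_n}(e')=[h^n],$$
and (b) holds.\end{proof}

Let $n<n'\leq l$. We say that a finite family in $K_l$ is \emph{disjoint on $(n,n']$} if its restriction to $V_{n'}$ is $V_n$-disjoint. We call it \emph{thin on $(n,n']$} if it is disjoint on $(n,n']$ or has at most one member.

\begin{lem}\label{thin} Let $z\in V_{n'}\cap\ker P_n$. There is an integer $M$ such that, for every family $(h_i)$ that is thin on $(n,n']$:
\begin{enumerate}
\item $(\sum_i|h_i(z)|^p)^{1/p}\leq4\|z\|$;
\item at most $M$ members satisfy $h_i(z)\neq0$, and their restrictions to $V_{n'}$ span distinct lines.
\end{enumerate}
\end{lem}
\begin{proof} We may assume that the family is disjoint on $(n,n']$. Then (1) follows from (K3) with $Y=V_n$.

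For (2), write $z=\sum_{n<m\leq n'}z^m$, where $z^m=P_mz-P_{m-1}z\in V_m\cap\ker P_{m-1}$. Let $E^m$ be the finite set of edges with source $V_{m-1}$ whose target half meets the support of $z^m$. If an edge $e\notin E^m$ has source $V_{m-1}$ and $u\geq t(e)$, then $P_uz^m=P_uP_{m-1}z^m=0$ by \eqref{markov}. So if $h_i(z)\neq0$, then $\Ex_{V_n}(h_i|_{V_{n'}})$ meets the finite set $\bigcup_mE^m$. These sets of exits are pairwise disjoint, while proportional nonzero functionals have the same exits. Both parts of (2) follow.\end{proof}

For the next two results we fix integers $n_0<n_1<\cdots$ and vectors
$$x_j\in V_{n_j}\cap\ker P_{n_{j-1}},\qquad\|x_j\|\leq1\qquad(j\geq1).$$
Let $k<m$ and let $L$ be a line in $V_{n_k}^*$. We measure how much of $x_m$ can be seen through edges of code $L$. Namely, let $\mu_{k,m}(L)$ be the supremum of $|h(x_m)|$ over all $V_{n_{m-1}}$-admissible $h\in K_{n_m}$ such that every edge in $\Ex_{V_{n_{m-1}}}(h)$ has $V_{n_k}$-code $L$. Functionals chosen in this way for distinct lines have disjoint sets of exits, so Lemma~\ref{thin}(1) gives
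\begin{equation}\label{mass}
\sum_L\mu_{k,m}(L)^p\leq4^p.
\end{equation}
For $h\in K_l$ with $l\geq n_k$ we put $\mu_{k,m}(h)=\mu_{k,m}([h|_{V_{n_k}}])$, or $\mu_{k,m}(h)=0$ if this restriction vanishes.

\begin{lem}\label{separation} For every $\epsilon>0$ there is an infinite set $I$ of indices with the following property. If $i<j<k<m$ belong to $I$, $l\geq n_k$, and $(h_\sigma)$ is a family in $K_l$ that is thin on $(n_{i-1},n_j]$, then
$$\sum_\sigma\min\big(|h_\sigma(x_i-x_j)|,\ \mu_{k,m}(h_\sigma)\big)^p\leq\epsilon^p.$$
\end{lem}
\begin{proof} For $k<m$, list the lines $L$ with $\mu_{k,m}(L)>0$ as $L^1,L^2,\dots$, so that the numbers $\mu^\nu_{k,m}=\mu_{k,m}(L^\nu)$ do not increase. This is possible by \eqref{mass}. Let $g^\nu_{k,m}\in B_{V^*}$ be a norm-one element of $L^\nu$ composed with $P_{n_k}$. If the list is finite, we continue both sequences with zeros.

Fix a free ultrafilter on $\NN$, along which all limits will be taken. Put
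$$\mu^\nu=\lim_k\lim_m\mu^\nu_{k,m},\qquad g^\nu=\lim_k\lim_mg^\nu_{k,m},$$
the latter in the weak$^*$ topology. By \eqref{mass} we have $\sum_\nu(\mu^\nu)^p\leq4^p$, so there is $R$ with $\sum_{\nu>R}(\mu^\nu)^p<\epsilon^p$.

Let $M_{ij}$ be given by Lemma~\ref{thin} for $x_i-x_j$ and $(n_{i-1},n_j]$. The sum in the statement has at most $M_{ij}$ nonzero terms, and they correspond to distinct lines $L^\nu$. If $h_\sigma|_{V_{n_k}}\in L^\nu$, then $|h_\sigma(x_i-x_j)|\leq|g^\nu_{k,m}(x_i-x_j)|$, because $\|h_\sigma\|\leq1$. Hence the sum is at most
$$\eta(i,j,k,m)=\sum_{\nu\leq R}|g^\nu_{k,m}(x_i-x_j)|^p+\sum_{R<\nu\leq R+M_{ij}}(\mu^\nu_{k,m})^p.$$
Since $\lim_i\lim_j|g^\nu(x_i)-g^\nu(x_j)|=0$ for each $\nu$, we have
$$\lim_i\lim_j\lim_k\lim_m\eta(i,j,k,m)\leq\sum_{\nu>R}(\mu^\nu)^p<\epsilon^p.$$
We now choose the elements of $I$ one at a time, keeping the following true: if the first variables of $\eta$ are replaced by an increasing tuple of chosen elements, then the iterated limit in the remaining variables is less than $\epsilon^p$. At each step this requires the new element to lie in finitely many sets of the ultrafilter. In the end, $\eta<\epsilon^p$ on all increasing quadruples from $I$.\end{proof}

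\begin{prop}\label{blocks} For every $N\geq1$ there are indices $a_1<b_1<\dots<a_N<b_N$ such that
$$\Big\|\sum_{j=1}^N(x_{a_j}-x_{b_j})\Big\|\leq50N^{1/p}.$$
\end{prop}
\begin{proof} Take the indices in the set $I$ given by Lemma~\ref{separation} for $\epsilon=\frac12N^{-4}$, and let $l=n_{b_N}$. Put $z_j=x_{a_j}-x_{b_j}$ and $R_j=(n_{a_j-1},n_{b_j}]$. For $h\in K_l$ and $1\leq j<k<m\leq N$, let
$$\delta_{jkm}(h)=\min\big(|h(z_j)|,\ \mu_{b_k,a_m}(h)+\mu_{b_k,b_m}(h)\big).$$
For an interval $J\subset\{1,\dots,N\}$, possibly empty, let $z_J=\sum_{j\in J}z_j$, and let $\delta(h,J)$ be the sum of the numbers $\delta_{jkm}(h)$ over all $j<k<m$ in $J$.

\medskip

\noindent\emph{Claim.} Given $h\in K_l$ and an interval $J$, there are intervals $J',J''\subset J$, a functional $h'\in K_l$ and a finite family $(h_i)$ in $K_l$ such that:
\begin{enumerate}
\item[(i)] for $j\in J'$, we have $h=\kappa h'$ on $V_{n_{b_j}}$;
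\item[(ii)] for $j\in J''$, the family $(h_i)$ is disjoint on $R_j$, and at the levels in $R_j$ the exits of each $h_i$ are exits of $h$;
\item[(iii)] $\displaystyle|h(z_J)|\leq3\max_{j\in J}|h(z_j)|+N\delta(h,J)+\kappa|h'(z_{J'})|+\kappa\Big(\sum_i|h_i(z_{J''})|^p\Big)^{1/p}$.
\end{enumerate}

\medskip

To prove the claim, let $J'$ consist of those $j\in J$ for which the restriction of $h$ to $V_{n_{b_j}}$ lies in $\kappa K_{n_{b_j}}$. This is an initial segment of $J$, and its last element provides a functional $h'$ satisfying (i). If $J'$ is empty, we take $h'=0$. Call $j\in J\setminus J'$ \emph{large} if $|h(z_j)|>\delta(h,J)$. If there are at most three large indices, we take $J''$ and $(h_i)$ to be empty.

Otherwise, let $j$ and $m$ be the first and the last large index, and put $k=j+1$ and $n=n_{b_k}$. Since $\delta_{jkm}(h)\leq\delta(h,J)<|h(z_j)|$, we have
$$\mu_{b_k,a_m}(h)+\mu_{b_k,b_m}(h)=\delta_{jkm}(h)<|h(z_m)|.$$
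Thus $|h(x_c)|>\mu_{b_k,c}(h)$ for some $c\in\{a_m,b_m\}$. Apply Lemma~\ref{trichotomy}, with the above $n$, to each $h|_{V_{n'}}$ with $n_{c-1}<n'\leq n_c$. Alternative (a) fails, because $k\notin J'$. If (b) held for all these $n'$, then $h|_{V_{n_c}}$ would be one of the functionals in the definition of $\mu_{b_k,c}(h)$, contrary to the choice of $c$. So (c) holds for some such $n'$. We take the family $(h_i)$ that it provides, extended to $V_l$, and $J''=\{k+1,\dots,m-1\}$. For $j''\in J''$ we have $R_{j''}\subset(n,n']$, so (ii) follows from (c) and Remark~\ref{monotone}. Also $z_{J''}\in V_{n'}\cap\ker P_n$, so $|h(z_{J''})|$ is bounded by the last term of (iii). Outside $J'\cup J''$, only $j$, $k$ and $m$ can be large. This gives (iii) and proves the claim.

\medskip

A \emph{system} is a finite family of pairs $(h_\sigma,J_\sigma)$, with $h_\sigma\in K_l$ and $J_\sigma$ an interval, such that for each $j\leq N$ the family $(h_\sigma:j\in J_\sigma)$ is thin on $R_j$. Let $A$ be the supremum of $(\sum_\sigma|h_\sigma(z_{J_\sigma})|^p)^{1/p}$ over all systems. By Lemma~\ref{thin}(1), every system satisfies
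$$\sum_{\sigma:\,j\in J_\sigma}|h_\sigma(z_j)|^p\leq8^p\qquad(j\leq N).$$
Hence $A\leq8N$ is finite, and
$$\Big(\sum_\sigma\max_{j\in J_\sigma}|h_\sigma(z_j)|^p\Big)^{1/p}\leq8N^{1/p}.$$
For each triple $j<k<m$, apply Lemma~\ref{separation} to the family $(h_\sigma:j\in J_\sigma)$ and to the quadruples $(a_j,b_j,b_k,a_m)$ and $(a_j,b_j,b_k,b_m)$. Summing over the triples, we obtain
$$\Big(\sum_\sigma\delta(h_\sigma,J_\sigma)^p\Big)^{1/p}\leq2N^3\epsilon.$$

Now apply the claim to every pair of a system. By (i), the pairs $(h'_\sigma,J'_\sigma)$ form a system, since multiplying by a nonzero scalar changes neither admissibility nor exits. By (ii), the pairs $(h_{\sigma,i},J''_\sigma)$, indexed by $\sigma$ and $i$, form a system too. Taking $\ell_p$-norms over $\sigma$ in (iii), we get
$$A\leq24N^{1/p}+2N^4\epsilon+2\kappa A=24N^{1/p}+1+A/2.$$
Thus $A\leq50N^{1/p}$. For each $h\in K_l$, the single pair $(h,\{1,\dots,N\})$ is a system, and the proposition follows.\end{proof}

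We can now put everything together.

\begin{theorem}\label{main} Let $X$ be a nonzero real or complex Banach space and let $1<p<\infty$. There is a Banach space $Z$, of the same density as $X$, such that:
\begin{enumerate}
\item $X$ is a $1$-complemented subspace of $Z$;
\item $Z$ is uniformly convex-transitive and contains $c_0$ isometrically;
\item for $1\leq r<p$, $Z$ contains an isomorphic copy of $\ell_r$ only if $X$ does.
\end{enumerate}
\end{theorem}
\begin{proof} Let $Z$ be the space of Section~\ref{construction}. We noted (1) there, and (2) is Proposition~\ref{uniform}. Suppose that $1\leq r<p$ and that $X$ is $\ell_r$-free. By Proposition~\ref{one tree}, Lemma~\ref{equivalent} and induction, every $V_l$ is $\ell_r$-free. If $Z$ contained $\ell_r$, then Lemma~\ref{hump}, applied to the projections $P_n$, would give integers $n_0<n_1<\cdots$ and vectors $x_j\in V_{n_j}\cap\ker P_{n_{j-1}}$ equivalent to the unit basis of $\ell_r$. After scaling, $\|x_j\|\leq1$. The sums in Proposition~\ref{blocks} would then have norm at least $cN^{1/r}$ for a fixed $c>0$, which is a contradiction for large $N$.\end{proof}

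\noindent\hrulefill

\section{Examples}\label{examples}

\subsection{Spaces without $\ell_1$ or $\ell_2$} The two questions of the introduction are already settled by starting from a line.

\begin{cor} There is a separable, infinite-dimensional, uniformly convex-transitive Banach space containing neither $\ell_1$ nor $\ell_2$. Its dual is not separable, and it fails the Radon--Nikod\'ym property.\end{cor}
\begin{proof} Apply Theorem~\ref{main} with $X=\KK$ and $p=3$. The resulting space contains $c_0$, so it is not uniformly convex. The last assertions follow from Fact~\ref{rigidity}.\end{proof}

Thus ``Asplund'' cannot be weakened to ``containing no copy of $\ell_1$'' in Fact~\ref{rigidity}. More is true: among spaces without $\ell_1$, convex transitivity implies no further property that passes to complemented subspaces. This is the case $r=1$ of the following statement, which is obtained by choosing $p>r$.

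\begin{cor} Let $1\leq r<\infty$. A Banach space is $\ell_r$-free if and only if it is $1$-complemented in an $\ell_r$-free, uniformly convex-transitive space.\end{cor}

\subsection{Uniformity is not automatic} Rambla-Barreno and Talponen \cite[\textsection 2]{RT} suspected that some convex-transitive space is not uniformly convex-transitive, but had no example. They observed that, for spaces of continuous functions, the uniform property imposes a covering condition on the underlying space. On the infinite torus, this condition is ruled out by the cup-length argument from Lusternik--Schnirelmann theory.

We use two classical results on the space $C(\Omega)$ of continuous complex functions on a compact Hausdorff space $\Omega$. Its unit ball is the closed convex hull of the unimodular functions \cite{RD}. For every surjective real-linear isometry $T$ of $C(\Omega)$ there is a homeomorphism $\phi$ of $\Omega$ with $|Tx|=|x\circ\phi|$ for all $x$. The latter follows from Jerison's Banach--Stone theorem for functions with values in a strictly convex space \cite{Jer}.

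\begin{prop} Let $\Omega=\TT^\NN$. As a complex or as a real Banach space, $C(\Omega)$ is convex-transitive but not uniformly convex-transitive.\end{prop}
\begin{proof} The first part is the standard argument for the circle. Let $\|x\|=1$ and $\epsilon>0$. After multiplying $x$ by a unimodular scalar, there are nonempty open arcs $I_1,\dots,I_n$ such that $|x(t)-1|<\epsilon$ whenever $t_i\in I_i$ for all $i\leq n$. Take pairwise disjoint nonempty open arcs $A_1,\dots,A_m$. For $j\leq m$, let $\phi_j$ be a product of homeomorphisms of $\TT$ whose $i$-th factor maps $\TT\setminus A_j$ into $I_i$, for each $i\leq n$. For a given $t\in\Omega$, at most $n$ of the arcs $A_j$ contain one of $t_1,\dots,t_n$. Hence
$$\Big\|\frac1m\sum_{j\leq m}x\circ\phi_j-1\Big\|\leq\epsilon+\frac{2n}m.$$
So the closed convex hull of the orbit of $x$ contains $1$. It then contains all unimodular functions, and hence the unit ball.

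For the second part, fix $n$. Let $U=\{t\in\Omega:t_i\neq1\text{ for all }i\leq n\}$, and let $x$ be a function of norm one that vanishes outside $U$. We show that $\Omega$ cannot be covered by $n$ sets $U_1,\dots,U_n$ that are images of $U$ under homeomorphisms of $\Omega$. It will follow that every convex combination of $n$ points of the orbit of $x$ has a zero, and so is at distance at least $1$ from the constant function $1$.

We use singular cohomology with rational coefficients. The classes of the first $n$ coordinates are linearly independent in $H^1(\Omega)$ and vanish on $U$. Hence each restriction map $H^1(\Omega)\to H^1(U_k)$ has a kernel of dimension at least $n$, and we can choose linearly independent classes $c_1,\dots,c_n$ with $c_k|_{U_k}=0$. If the open sets $U_k$ covered $\Omega$, the cup product $c_1\cdots c_n$ would come from $H^n(\Omega,U_1\cup\dots\cup U_n)=0$. On the other hand, $H^1(\Omega)=\operatorname{Hom}(\pi_1(\Omega),\QQ)$, so there are loops $\omega_1,\dots,\omega_n\colon\TT\to\Omega$, based at the identity, with $\det(c_k(\omega_j))\neq0$. The map $\TT^n\to\Omega$, $(s_1,\dots,s_n)\mapsto\omega_1(s_1)\cdots\omega_n(s_n)$, pulls $c_1\cdots c_n$ back to this determinant times the fundamental cohomology class. Thus $c_1\cdots c_n\neq0$.\end{proof}

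\subsection{Almost transitivity} Our trees transmit information along each edge in one direction only. This is enough to place $y$ near an average of translates of $x$, and it is what makes Lemma~\ref{restriction} true. To place $y$ near a single translate of $x$, one would have to glue adjacent vertices along a line. The projections between them would then be nonzero in both directions, and our proof does not cover that situation.

\begin{question} Is there a non-reflexive almost transitive Banach space without $\ell_1$? Is there an infinite-dimensional almost transitive Banach space without $\ell_2$?\end{question}

\noindent\hrulefill

\end{document}
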